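# Compressed quadrupole traps for producing large Bose-Einstein condensates inside a magnetic shield

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that compatibility with a magnetic shield does not require a weak quadrupole trap. For axisymmetric windings with arbitrary optical openings, the largest gradient obtainable with power $\mathcal P$ and stray flux $\Phi$ scales as $\mathcal P^{\omega/2}\Phi^{1-\omega}$. The exponent $\omega$ is the planar harmonic measure of the winding section seen from the atoms. We also give a closed-form twelve-ring trap that produces 320 G/cm with about 1 kW. It magnetizes a spherical shield less than any ordinary coil of the same inner radius does at 22.1 G/cm, the gradient of the shield-compatible sodium trap of Colzi *et al.* All results are analytical.

## I. Introduction

Condensate mixtures held in microgauss-stable fields have given access to magnetic interfaces, false vacuum decay and fields close to zero [1–3]. This stability is provided by high-permeability shields. The trapping coils must sit inside the shield, and their return flux magnetizes it.

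Colzi *et al.* [4] dealt with this problem by giving up magnetic compression. Their hybrid trap uses at most 22.1 G/cm and yields $7\times10^6$ condensed $^{23}$Na atoms in less than 30 s. The shield later built for that apparatus [5] has an inner layer of high-saturation alloy and was degaussed at every cycle. Its calculated induction is 250 G for a gradient of 50 G/cm. Without a shield, a plugged quadrupole trap at 320 G/cm has produced up to $3\times10^7$ condensed sodium atoms [6].

Stray fields can be cancelled by counter-wound coils, a standard technique in magnetic resonance [7]. Spherical gradient windings [8] and loops placed at the zeros of Legendre functions to purify an interior field [9] are also known. The closest recent work is the actively shielded uniform-field coil of ACME III [10], which lowers the fringe field at a $\mu$-metal shield by a factor of 13 and largely removes the need for degaussing. Coils with openings, or inside shields, are usually optimized numerically [11]. To our knowledge, these works do not determine how far the cancellation can go when the windings must leave room for laser beams.

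In this work we find the exact exponent of the trade-off between gradient, power and stray flux for any such winding region (Sec. III). In particular, the gradient allowed by a given shield flux is unbounded. We then construct explicit coils whose stray flux decreases exponentially with the number of rings (Sec. IV). With twelve rings, the gradient at equal shield induction is at least 28 times that of an ordinary coil (Sec. V). No experiment or simulation was performed, and we do not claim a new condensate atom number.

## II. Coil and shield model

The atoms are at the origin. We use cylindrical coordinates $(\rho,z)$, and set $r^2=\rho^2+z^2$ and $x=\cos\theta=z/r$. Let $\Psi(\rho,z)$ be the flux through a coaxial circle. In vacuum,

$$\partial_z^2\Psi+\partial_\rho^2\Psi-\rho^{-1}\partial_\rho\Psi=0. \tag{1}$$

The separated solutions are $r^{l+1}g_l(x)$ and $r^{-l}g_l(x)$, where $g_l=(1-x^2)P_l'$ and $P_l$ is a Legendre polynomial. The $g_l$ are orthogonal with weight $(1-x^2)^{-1}$ and have squared norm $N_l=2l(l+1)/(2l+1)$.

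A loop at $(r',x')$ carrying a current $I$ produces the free-space flux and central gradient

$$\Psi_0=\pi\mu_0I\sum_{l\ge1}\frac{r_<^{l+1}}{r_>^{l}}\frac{g_l(x)g_l(x')}{l(l+1)},\qquad G_0=\partial_zB_z(0)=\frac{\mu_0Ig_2(x')}{2r'^2}. \tag{2}$$

We will use two bounds,

$$|g_l|\le\sqrt{2(l+1)/\pi},\qquad |g_l|/\sin\theta\le\sqrt{l(l+1)/2}. \tag{3}$$

The second follows from the addition theorem. For the first, the quantity $g_l^2+(1-x^2)g_l'^2/[l(l+1)]$ has derivative $-2xg_l'^2/[l(l+1)]$, so it is largest at $x=0$. There it equals $l(l+1)P_l(0)^2$ for even $l$ and $l^2P_{l-1}(0)^2$ for odd $l$. The Wallis bound $P_l(0)^2\le2/[\pi(l+\frac12)]$ completes the proof.

Let the coil lie in $r\le b$ and the shield in $r\ge R>b$. Between them,

$$\Psi=\sum_l\left[\alpha_l(R/r)^l+\beta_l(r/R)^{l+1}\right]g_l(x). \tag{4}$$

The $\alpha_l$ are fixed by the coil. The $\beta_l$ describe the response of the shield, which adds $3\beta_2/(\pi R^3)$ to $G_0$ to give the total gradient $G$.

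**Arbitrary shield.** Consider any axisymmetric shield with $\mathbf B=\mu_0\mu_r\mathbf H$, where $\mu_r\ge1$ is bounded and may depend on position and field. This includes multiple layers, axial holes, annular slits and saturation, but excludes remanence. Integration by parts gives

$$0\le2\pi\mu_0R\int_{r>R}\mathbf B\cdot\mathbf H\,dV=\sum_lN_l(\alpha_l+\beta_l)\left[l\alpha_l-(l+1)\beta_l\right].$$

Since $-\alpha_l\beta_l\le(\alpha_l^2+\beta_l^2)/2$, it follows that

$$\sum_l l(l+1)\beta_l^2\le\sum_l l(l+1)\alpha_l^2. \tag{5}$$

Take $b/R<\tau<1$. Outside the sphere $r=\tau R$, the flux solves the planar equation $\nabla\cdot[\nabla\Psi/(\mu_r\rho)]=0$ and vanishes on the axis and at infinity. By the maximum principle, $|\Psi|$ is largest on that sphere. Equations (3)–(5) and the Cauchy-Schwarz inequality then give

$$\sup_{r\ge\tau R}|\Psi|\le\sum_l\sqrt{\frac{2(l+1)}{\pi}}\frac{|\alpha_l|}{\tau^{l}}+\tau\left[\frac2\pi\ln\frac1{1-\tau^2}\sum_ll(l+1)\alpha_l^2\right]^{1/2}. \tag{6}$$

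The flux through any annular section of the wall is a difference of two values of $\Psi$, so it is at most twice this bound. The bound does not depend on the shape or the alloy of the shield.

**Ideal spherical shield.** To compare coils we use a closed shell of radius $R$, thickness $t\ll R$ and infinite permeability. The tangential field vanishes on its inner face, so $\beta_l=l\alpha_l/(l+1)$ [12]. The peak induction in the wall is

$$B_w=\frac1{2\pi Rt}\max_\theta\left|\sum_l\frac{2l+1}{l+1}\alpha_l\frac{g_l}{\sin\theta}\right|. \tag{7}$$

Call a coil *ordinary*, with inner radius $a$, if all its loops lie at $r\ge a$ and carry currents with the sign of $z$. Anti-Helmholtz pairs are ordinary. Every loop then contributes positively to both $G_0$ and $\alpha_2$, and Eq. (2) gives $\alpha_2\ge\pi G_0a^5/(3R^2)$.

Projecting the sum in Eq. (7) on $g_2/\sin\theta$, and using $\int|g_2|\,dx/\sin\theta=2$, gives $B_w\ge\alpha_2/(\pi Rt)$. Since $G=G_0+2\alpha_2/(\pi R^3)$, every ordinary coil obeys

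$$B_w\ge\frac{Ga^5}{3R^3t\left[1+\frac23(a/R)^5\right]}. \tag{8}$$

For the dimensions simulated in Ref. [5] ($a=34.7$ mm, $R=54$ mm, $t=2.5$ mm), this bound is about 200 G at 50 G/cm. That is close to the 250 G reported there for a cylindrical shield.

## III. Largest compatible gradient

We now allow any azimuthal current density $J$ in a prescribed section $K$ of the half-disk $\rho>0$, $r<R$. We take $K$ to be a finite union of disjoint closed regions, each bounded by one smooth curve, and symmetric under $z\to-z$. The axial bore and the gaps between these regions are left free for optical access.

The power is $\mathcal P=\rho_{\rm el}\int J^2dV$, with $\rho_{\rm el}$ the resistivity. The stray flux is $\Phi=\max_{r=R}|\Psi_0|$. Let $G_{\max}(\mathcal P,\Phi)$ be the supremum of $G_0$ when neither value is exceeded. Keeping only the part of $J$ that is odd in $z$ preserves $G_0$ and increases neither $\mathcal P$ nor $\Phi$. We may therefore assume that the field vanishes at the origin.

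Extend the meridian plane, and $K$, to $\rho<0$ by reflection. Let $u$ solve the *two-dimensional* Laplace equation in the disk $r<R$ outside $K$, with $u=1$ on $\partial K$ and $u=0$ at $r=R$. The harmonic measure of the windings is $\omega=u(0)$, and $0<\omega<1$. Our main result is

$$G_{\max}=\frac{\Phi}{R^3}\,s^{\,\omega+o(1)}\quad\text{as}\quad s=\frac{\mu_0R^{3/2}}{\Phi}\sqrt{\frac{\mathcal P}{\rho_{\rm el}}}\to\infty. \tag{9}$$

Because $\omega<1$, a coil with openings cannot be perfectly self-shielded. Because $\omega>0$, any gradient can be reached at fixed $\Phi$, with a minimum power $G_0^{2/\omega+o(1)}$.

This carries over to physical shields. Projection on $g_l$ gives $|\alpha_l|\le Cl\Phi$, where $C$ denotes a constant. If the shield starts at any radius larger than $R$, Eqs. (5) and (6), applied at that radius, bound its flux and its effect on the gradient by constants times $\Phi$. Hence no shield of the class in Sec. II limits the gradient.

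Equation (9) has the form of the two-constants theorem of complex analysis [13,14]. That theorem does not apply directly, since the field is three-dimensional and Eq. (1) is singular on the axis, where the atoms are. We first establish a substitute.

### Comparison principle

*Let $V$ be a bounded open set of the meridian plane, symmetric in $\rho$. Let $\mathbf B_k$ be axisymmetric vacuum fields with no azimuthal component in the corresponding solid. Let $\lambda_k\to\infty$, with $\lambda_k^{-1}\ln|\mathbf B_k|$ locally uniformly bounded above, and define*

$$\sigma(y)=\limsup_{k\to\infty,\ y'\to y}\lambda_k^{-1}\ln|\mathbf B_k(y')|.$$

*If $h$ is a planar harmonic function in $V$, even in $\rho$, and $\limsup(\sigma-h)\le0$ at every point of $\partial V$, then $\sigma\le h$ in $V$.*

The proof has three steps. We omit the index $k$ where possible.

*(i) Away from the axis.* Maxwell's equations give $(\partial_z+i\partial_\rho)F=-B_\rho/\rho$ for $F=B_z-iB_\rho$. The right side is bounded by $|F|/\rho$. By the similarity principle [15], on each closed disk in $\rho>0$ the function $F$ equals a holomorphic function times a factor whose logarithm is bounded independently of $k$. Thus $\sigma$ is an upper limit of subharmonic functions. It is subharmonic, or identically $-\infty$, on each component of $V\cap\{\rho>0\}$.

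Suppose that the upper semicontinuous function $\sigma-h$ has a positive maximum. It cannot be attained off the axis. Otherwise $\sigma-h$ would be constant on a component, contradicting the condition on $\partial V$.

*(ii) Shape of a maximum on the axis.* Move the maximum to the origin and rescale the fields so that $\sigma(0)=0$. In a small half-disk, $\sigma-h+h(0)$ is subharmonic and negative. Hopf's boundary lemma therefore gives $\sigma\le h-h(0)-c\rho$ near the origin, with $c>0$.

Since $h$ is even, $h-h(0)\le pz+Cr^2$. We may take $p\ge0$ by reflecting $z$. Put $\kappa=C+1$. The term $-c\rho$ dominates any multiple of $\rho^2$, so for small $\delta$

$$\sigma\le Q-r^2\quad(r\le3\delta),\qquad Q=pz+\kappa(z^2-\rho^2). \tag{10}$$

If $p>0$, we also require $3\delta<p/\kappa$.

*(iii) Exclusion of this maximum.* We use an exponentially weighted Green function, following Carleman's method [16]. With $\zeta=z+i\rho\cos\varphi$, define

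$$\Gamma=\frac1r-\frac1\pi\int_0^\pi\frac{E(\zeta)}{\zeta}d\varphi,\qquad E(\zeta)=\begin{cases}\operatorname{erf}(\sqrt{\lambda\kappa}\,\zeta),&p=0,\\[2pt] 1-e^{-\lambda(p\zeta+\kappa\zeta^2)},&p>0.\end{cases}$$

The function $E(\zeta)/\zeta$ is entire, so the integral is harmonic in all of space. For $z\ne0$ and $r\le2\delta$,

$$|\operatorname{sgn}z-E(\zeta)|\le3e^{-\lambda Q}.$$

For $p=0$, this follows from the oddness of $E$ and from $|\operatorname{erfc}v|\le|e^{-v^2}|$ for $\operatorname{Re}v\ge0$. For $p>0$, it follows from $|1-E|\le e^{-\lambda Q}$, together with $Q\le0$ when $z<0$.

Using $\pi^{-1}\int_0^\pi d\varphi/\zeta=\operatorname{sgn}(z)/r$, we obtain $|\Gamma|\le3e^{-\lambda Q}L$. Here $L=\pi^{-1}\int_0^\pi d\varphi/|\zeta|$ is locally integrable in space and independent of $k$.

Let $\chi$ be a smooth cutoff equal to 1 for $r\le\delta$ and to 0 for $r\ge2\delta$. The function $v(\mathbf r)=B_z(\mathbf r+z_0\hat z)$ is harmonic, so

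$$B_z(z_0\hat z)=-\frac1{4\pi}\int\Gamma\,\nabla^2(\chi v)\,dV.$$

The integrand is supported in $\delta\le r\le2\delta$. There, Eq. (10) and interior derivative estimates bound $|v|$ and $|\nabla v|$ by $e^{\lambda(Q-\delta^2/2)}$, uniformly for small $|z_0|$ and large $k$. Hence the axial field $f(z)=B_z(z\hat z)$ is $O(e^{-\lambda\delta^2/2})$ on a fixed interval around 0.

The Legendre series of $B_z$ extends $f$ holomorphically to $|z|<\delta$, with $|f|\le e^{C\lambda}$. The ordinary two-constants theorem then gives $|f|\le e^{-\lambda\delta^2/4}$ on a fixed smaller disk. Finally,

$$B_z=\frac1\pi\int_0^\pi f(\zeta)\,d\varphi,\qquad B_\rho=\frac i\pi\int_0^\pi f(\zeta)\cos\varphi\,d\varphi.$$

These formulas imply $\sigma(0)\le-\delta^2/4$, which contradicts $\sigma(0)=0$. The principle is proved.

### Upper bound

Use units with $R=\Phi=\mu_0=1$, so that the power constraint reads $\|J\|_2\le s$. Take any admissible currents with $s_k\to\infty$, and set $\lambda_k=\ln s_k$.

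The Biot-Savart law and the Cauchy-Schwarz inequality give $\sigma\le1$ outside $K$. The bound $|\alpha_l|\le Cl$ gives $\sigma\le0$ for $r>1$. Apply the comparison principle in the disk $r<1+\eta$ outside $K$, with $h$ the harmonic measure of $K$ in that disk. Letting $\eta\to0$ gives $\sigma(0)\le\omega$. Interior derivative estimates then yield $G_{\max}\le s^{\omega+o(1)}$.

### Lower bound

We argue by duality, as in quantitative Runge approximation [17]. Give the pairs $(J,\Psi_0|_{r=1})$ the norm $\max(\|J\|_2/s,\max|\Psi_0|)$. The linear functional $G_0$ then has norm $G_{\max}$. By the Hahn-Banach and Riesz theorems, there are a function $X$ on $K$ and a signed measure $\nu$ on the half-circle $r=1$ such that

$$G_0=\int JX\,dV+\int\Psi_0\,d\nu\quad\text{for all }J,\qquad s\|X\|_2+\|\nu\|=G_{\max}.$$

Regard $\nu$ as a current on the sphere, with flux function $\Psi_\nu$. Reciprocity and Eq. (2) show that

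$$\Psi^*\equiv\frac{g_2(x)}{2r^2}-\Psi_\nu=2\pi\rho X\quad\text{on }K. \tag{11}$$

The function $\Psi^*$ describes a vacuum field in $0<r<1$.

Suppose that $G_{\max}\le s^\gamma$ along a sequence $s_k\to\infty$, with $0<\gamma<\omega$. For the fields $\Psi^*$, the bound on $\|\nu\|$ gives $\sigma\le\gamma$ in the punctured disk. The bound on $\|X\|_2$ and interior estimates give $\sigma\le\gamma-1$ in the interior of $K$.

Remove from the unit disk a slightly shrunken copy $K'$ of $K$, and also the disk $r\le\eta$. Let $u'$ be the harmonic measure of $K'$ in what remains. The comparison principle gives $\sigma\le\gamma-u'$.

Fix a small annulus around the origin on whose closure $u>\gamma$. As $K'\to K$ and $\eta\to0$, $u'$ converges uniformly to $u$ there. For a suitable choice we therefore have $\sigma<0$ on the annulus, and $\Psi^*\to0$ on it. However, the $g_2$ component of $\Psi^*$ is $1/(2r^2)-c_kr^3$, which cannot tend to zero on an interval of radii. This contradiction completes the proof of Eq. (9).

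## IV. Self-shielded trap

Equation (9) is asymptotic and does not fix a prefactor. We now construct coils for which all constants are explicit.

Let $x_j$ be the zeros of $P'_{2n+2}$, and let

$$w_j=\frac{2}{(2n+2)(2n+3)P_{2n+2}(x_j)^2}.$$

These are the interior nodes and weights of the Gauss-Lobatto rule that is exact for polynomials of degree up to $4n+3$. At each polar angle $\arccos x_j$, place two loops:

$$I_0w_jx_j\ \ \text{at }r=a,\qquad -(a/b)^3I_0w_jx_j\ \ \text{at }r=b, \tag{12}$$

with $a<b<R$. The node $x_j=0$ carries no current. There are thus $4n$ loops, and both the equator and the axis are open.

Define $c_l=\sum_jw_jx_jg_l(x_j)$, which vanishes for odd $l$ by symmetry. The polynomial $xg_l$ has degree $l+2$ and vanishes at $x=\pm1$. For $l\le4n+1$, the quadrature therefore gives

$$c_l=\int_{-1}^1xg_l\,dx=\tfrac45\,\delta_{l2}.$$

From Eq. (2), with $\xi=1-(a/b)^5$,

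$$G_0=\frac{2\mu_0I_0\xi}{5a^2},\qquad\alpha_l=\pi\mu_0I_0a^3\,\frac{(a^{l-2}-b^{l-2})\,c_l}{l(l+1)R^l}. \tag{13}$$

The opposite currents cancel $\alpha_2$, and the quadrature cancels all other orders below $4n+2$. In the ideal shield $G=G_0$. The interior multipoles are also proportional to $c_l$, so the atoms see a pure quadrupole up to relative corrections of order $(r/a)^{4n}$.

Set $q=b/R$, $S=\sum_jw_j|x_j|$ and $\Lambda=G_0a^5/(\xi R^2)$. The Cauchy-Schwarz inequality gives $S\le2/\sqrt3$. For even $l\ge4n+2$, Eqs. (3) and (13) give

$$|\alpha_l|\le5\sqrt{\frac\pi2}\,\frac{S\Lambda\,q^{l-2}}{l\sqrt{l+1}}. \tag{14}$$

Inserting this in Eq. (7), using the second bound in Eq. (3) and summing a geometric series, we find

$$B_w\le\frac{5S\Lambda\,q^{4n}}{2Rt\,(1-q^2)\sqrt{\pi(4n+2)}}. \tag{15}$$

For an arbitrary shield, Eq. (6) gives instead

$$\sup_{r\ge\tau R}|\Psi|\le5S\Lambda\left[\frac{(q/\tau)^{4n}}{(4n+2)(\tau^2-q^2)}+\tau q^{4n}\sqrt{\frac{-\ln(1-\tau^2)}{(4n+2)(1-q^4)}}\right]. \tag{16}$$

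Both bounds decrease exponentially with $n$, while the total current $I_0S$ stays bounded. The openings narrow as $n$ grows, as Eq. (9) requires at bounded power.

These results remain exact for thick conductors, by a mean-value property of axially symmetric potentials [18]. Replace the loop at $(\rho_j,z_j)$ by a ring with a circular section of radius $d$, centered at $(\sqrt{\rho_j^2+d^2},z_j)$. Let it carry the same total current with density $J\propto\rho^{-5/2}$.

This section is a disk with center $(\rho_j,z_j)$ in the hyperbolic metric $(d\rho^2+dz^2)/\rho^2$. By Eq. (1), $\Psi/\sqrt\rho$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue $3/4$. Its average over rotations about the center is a regular radial eigenfunction, which is fixed by its central value. Hence

$$\int\Psi\,\rho^{-5/2}\,d\rho\,dz=\Psi(\rho_j,z_j)\int\rho^{-5/2}\,d\rho\,dz,$$

where the constant follows from the solution $\Psi=1$. Applying this identity to the mutual inductance with a test loop shows that, outside the conductor, the ring and the filament have identical fields.

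## V. Characterization of a twelve-ring trap

We take $n=3$, $a=40$ mm, $b=56$ mm, $R=80$ mm and $t=2$ mm. Then $q=0.7$, $\xi=0.8141$ and $S=0.9212$. For $G_0=320$ G/cm, we have $I_0=12.51$ kA and $\Lambda=6289$ G cm$^2$. Table I lists the loops.

**Table I.** Loops with $z>0$ for 320 G/cm. Their mirror images carry opposite currents. Lengths are in mm and currents in ampere-turns.

| $x_j$ | $w_j$ | Inner $(\rho,z)$ | Current | Outer $(\rho,z)$ | Current |
|---|---|---|---|---|---|
| 0.36312 | 0.34643 | (37.27, 14.52) | 1574 | (52.18, 20.33) | −574 |
| 0.67719 | 0.27454 | (29.43, 27.09) | 2326 | (41.21, 37.92) | −848 |
| 0.89976 | 0.16550 | (17.46, 35.99) | 1863 | (24.44, 50.39) | −679 |

With $d=5$ mm the rings do not overlap. They leave an equatorial slot 19 mm high and an axial bore 26 mm wide, enough for the 19-mm cooling beams of Ref. [4]. The mean current density is at most 30 A/mm$^2$ in every ring. For copper ($\rho_{\rm el}=1.7\times10^{-8}\ \Omega$ m), the dissipation is $\mathcal P\simeq2\rho_{\rm el}\sum\rho_jI_j^2/d^2\simeq1.0$ kW, to be divided by the filling factor of the winding.

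Table II compares Eq. (15) with the lower bound (8). At equal wall induction, the new trap provides at least 28 times the gradient of every ordinary coil with the same inner radius. It reaches 620 G/cm, at about 4 kW, without exceeding the induction that such a coil produces at 22.1 G/cm.

**Table II.** Peak induction in the same ideal spherical shield, for coils of inner radius 40 mm.

| Coil | Gradient (G/cm) | $B_w$ (G) |
|---|---|---|
| Any ordinary coil | 22.1 | ≥ 72 |
| Any ordinary coil | 320 | ≥ 1040 |
| Twelve rings | 320 | ≤ 38 |
| Twelve rings | 620 | ≤ 72 |

The currents need not be balanced with extreme precision. A common fractional error $\epsilon$ in the outer currents restores $|\alpha_2|=\pi|\epsilon|\Lambda/3$, which contributes $5|\epsilon|\Lambda/(12Rt)$ to $B_w$. At 320 G/cm, a 1% error adds less than 17 G.

The low induction does not depend on an ideal shield. At 320 G/cm, Eq. (16) with $\tau=0.95$ gives $|\Psi|\le3.1\ \mu$Wb in every shield of the class in Sec. II that lies outside the 80-mm sphere. In a cylindrical wall of radius 80 mm and thickness 2 mm, the induction averaged across the wall is then at most 62 G. This is less than 1% of the 7500-G saturation value of $\mu$-metal [5].

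Finally, we evaluate the effect of compression on the sample of Ref. [4], which has $1.46\times10^9$ atoms at 32 $\mu$K. We treat it as a lossless classical gas in the potential $\mu G\sqrt{\rho^2/4+z^2}+mgz$. Its effective volume is

$$V_{\rm eff}=\frac{32\pi\,(k_BT/\mu G)^3}{(1-G_g^2/G^2)^2},\qquad G_g=mg/\mu=8.1\ \text{G/cm}.$$

The potential is homogeneous of degree one, so adiabatic compression conserves $V_{\rm eff}T^{3/2}$. For a constant cross section, the elastic collision rate therefore scales as

$$\frac{\sqrt T}{V_{\rm eff}}\propto T^2\propto G^{4/3}\left(1-G_g^2/G^2\right)^{8/9}.$$

Going from 22.1 to 320 G/cm raises this rate by a factor of 40 and the temperature to about 200 $\mu$K. The gradient and temperature are then close to those from which Ref. [6], starting with roughly twice as many atoms, obtained condensates of $1$–$3\times10^7$ atoms.

## VI. Conclusions

We have shown that the low gradient adopted in Ref. [4] is not required for shield compatibility. For any axisymmetric arrangement of optical openings, the gradient at fixed stray flux can be increased without limit. The power needed grows with an exponent fixed exactly by a planar harmonic measure. An explicit twelve-ring trap gains a factor of at least 28 over all ordinary coils of the same inner radius in the same spherical shield.

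Several points remain open. The condensate number attainable with this trap must be measured. The example uses a larger shield than Ref. [5], 80 mm against 54 mm in radius, and its cell must fit within a radius of 35 mm. We have not treated remanence, non-axisymmetric apertures, current leads or ring placement errors, and we do not claim that the example minimizes the power. Within these limits, the fields used to produce large sodium condensates by compression and radio-frequency evaporation become available inside a magnetic shield.
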